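\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newcommand{\sN}{\mathsf{N}}\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}\newcommand{\sW}{\mathsf{W}}
\newcommand{\NE}{\mathsf{NE}}\newcommand{\NW}{\mathsf{NW}}
\newcommand{\SE}{\mathsf{SE}}\newcommand{\SW}{\mathsf{SW}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Three-step walks in the quarter plane]{A short proof of the classification of three-step walks in the quarter plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 82B41}
\keywords{enumeration, lattice walks, algebraic functions, holonomic functions}

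\begin{document}

\begin{abstract}
Mishna classified the generating functions of quarter plane walks with three small steps as algebraic, transcendental holonomic, or non-holonomic. We give a short proof of the whole classification, for both the complete and the counting generating functions, and all of it can be checked by hand. The two Kreweras classes follow from a difference of squares. Transcendence follows from logarithmic growth at one point. The two non-holonomic classes are governed by a single sequence of Laurent polynomials, whose zeros supply infinitely many poles.
\end{abstract}

\maketitle

\section*{Introduction}

The systematic study of lattice walks in the quarter plane began with Mishna's classification of the step sets of cardinality three~\cite{Mishna}. Her theorem has three difficult parts, and each has its own literature.

The first is the algebraicity of Kreweras' walks~\cite{Kreweras,Gessel} and of their reverses. It is obtained in~\cite{BM05,Mishna,BMM} from half-orbit sums and a canonical factorization. The shortest derivations we know use Tutte's invariants~\cite{BBMR,BM21}. There, an invariant lemma yields an equation with one catalytic variable, which must then be solved. The second part is transcendence in the holonomic cases. For the counting series, this was established by Bostan, Chyzak, van Hoeij, Kauers and Pech~\cite{BCHKP} with creative telescoping and Kovacic's algorithm. The third is the non-holonomy of two classes, due to Mishna and Rechnitzer~\cite{MiRe}, with a correction by Melczer and Mishna~\cite{MeMi}. It requires locating the poles of iterated algebraic functions and, for one class, separating two families of poles by a case analysis.

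Here we shorten all three parts. For the Kreweras classes we take the known invariants and verify the solution directly, so that no invariant lemma is needed and no equation has to be solved. For transcendence, two coefficient estimates replace the computer algebra. For non-holonomy, a quadratic substitution makes one sequence serve both classes, the fundamental theorem of algebra provides the poles, and an involution removes the second family. The classification and the closed forms are known; our contribution is the proof. It quotes no result about quarter plane walks, and the general facts that it uses are listed in Section~\ref{sec:series}.

\section{Step sets and generating functions}

\subsection{Walks}
A \emph{step set} $\Y$ is a subset of $\{-1,0,1\}^2\setminus\{(0,0)\}$, whose elements we name by compass directions. A \emph{walk} starts at the origin, takes its steps in $\Y$, and stays in the quadrant $x,y\ge0$. Let $q(i,j;n)$ be the number of walks of length $n$ that end at $(i,j)$. The \emph{complete} and \emph{counting} generating functions are
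\[
Q(x,y)=\sum_{i,j,n\ge 0}q(i,j;n)x^iy^jt^n\in\QQ[x,y][[t]],\qquad W=Q(1,1).
\]
We usually omit the variable $t$, and write $\bar x=1/x$ and $\bar y=1/y$.

\subsection{The fundamental equation}
The \emph{kernel} of $\Y$ is the polynomial
\[
K(x,y)=xy\Bigl(1-t\sum_{(k,l)\in\Y}x^ky^l\Bigr).
\]

\begin{lemma}\label{lem:fund}
The series $Q$ is the only element of $\QQ[[x,y,t]]$ such that
\begin{equation}\label{eq:fund}
K(x,y)Q(x,y)=xy-R(x)-S(y)
\end{equation}
for some $R\in\QQ[[x,t]]$ and $S\in\QQ[[y,t]]$.
\end{lemma}

\begin{proof}
The condition says that $KQ-xy$ has no monomial $x^{i+1}y^{j+1}t^n$ with $i,j\ge0$. Equivalently, for all $i,j,n\geq 0$,
\[
q(i,j;n)=\chi[i=j=n=0]+\sum_{(k,l)\in\Y}q(i-k,j-l;n-1),
\]
where $\chi$ is the indicator and terms with a negative index are zero. This is the recurrence that counts walks by their last step.
\end{proof}

We normalize by $S(0)=0$, so that $R(x)=-K(x,0)Q(x,0)$. When $|\Y|=3$, setting $x=y=1$ gives
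\begin{equation}\label{eq:W}
(1-3t)W=1-R(1)-S(1).
\end{equation}

\subsection{Classes of series}\label{sec:series}
A power series is \emph{algebraic} if it is a root of a nonzero polynomial whose coefficients are polynomials in its variables, and \emph{transcendental} otherwise. It is \emph{holonomic} if, in each variable, it satisfies a nontrivial homogeneous linear differential equation with polynomial coefficients. We use four standard facts.

\begin{enumerate}
\item[(F1)] For series in $t$ with polynomial coefficients, setting a variable $x\neq t$ equal to a constant $c$ preserves algebraicity and holonomy. (Divide each equation by the largest power of $x-c$ that divides all of its coefficients, and put $x=c$.)

\item[(F2)] Algebraic series are holonomic, and so are sums and products of holonomic series~\cite{Lip89}. The terms of a holonomic series in which two given variables have equal exponents form a holonomic series~\cite{Lip88}. Hence the Hadamard product of two holonomic series in a variable $u$, namely $\sum_k u^k\,[u^k]F\cdot[u^k]G$, is holonomic. The same holds for several variables at once.

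\item[(F3)] By Puiseux's theorem, a branch of an algebraic function that is unbounded as $t\to t_0$ along a segment grows like a negative power of $|t-t_0|$. So $f$ is transcendental if one of its derivatives, continued along a segment, has modulus $\asymp\log(1/|t-t_0|)$ as $t\to t_0$.

\item[(F4)] A meromorphic solution of a nontrivial linear differential equation with rational coefficients has finitely many poles, since each pole is a singular point of the equation.
\end{enumerate}

\subsection{Step sets of cardinality three}
Place the eight directions around a circle. Each of the eight half-planes $\pm i\ge0$, $\pm j\ge0$, $\pm(i-j)\ge0$, $\pm(i+j)\ge0$ contains five consecutive directions.

\begin{defn}
A step set is \emph{singular} if it lies in one of these half-planes other than $i+j\ge0$.\footnote{This is the usage of~\cite{Mishna}, except that we include the sets that have only the empty walk. Later papers use the word for sets such as \#10 and \#11.}
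\end{defn}

Three directions cut the circle into gaps of total length $8$, and they lie in one of the half-planes exactly when some gap is at least $4$. Otherwise the gaps are $3,3,2$, and $\Y$ is one of the eight rotations of $\{\sN,\SE,\SW\}$. A non-singular set inside $i+j\ge0$ must contain both end directions $\NW$ and $\SE$, and its third step is $\sN$, $\NE$ or $\sE$. Reflection in the line $x=y$ only exchanges the variables of $Q$. Up to this reflection, the non-singular sets are therefore the seven in Table~\ref{tab}, which we number as in~\cite{Mishna}.\footnote{The arXiv version of~\cite{Mishna} prints \#11 as $\{\NE,\SE,\sN\}$, which is singular. The intended set is the one given here and in~\cite{MiRe}.}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}\hline
 & $\Y$ & $Q$ & $W$ & cf.\\ \hline
1--4 & singular & algebraic & algebraic & \S\ref{sec:sing}\\ \hline
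5 & $\NE,\sS,\sW$ & algebraic & algebraic & \S\ref{sec:krew}\\ \hline
6 & $\sN,\sE,\SW$ & algebraic & algebraic & \S\ref{sec:rkrew}\\ \hline
7 & $\sN,\SE,\sW$ & holonomic, transc. & algebraic & \S\ref{sec:tandem}\\ \hline
8 & $\sN,\SE,\SW$ & holonomic, transc. & holonomic, transc. & \S\ref{sec:hol}\\ \hline
9 & $\NE,\NW,\sS$ & holonomic, transc. & holonomic, transc. & \S\ref{sec:hol}\\ \hline
10 & $\NW,\NE,\SE$ & not holonomic & not holonomic & \S\ref{sec:nonhol}\\ \hline
11 & $\NW,\sN,\SE$ & not holonomic & not holonomic & \S\ref{sec:nonhol}\\ \hline
\end{tabular}
\medskip
\caption{The step sets of cardinality three, up to reflection in $x=y$.}
\label{tab}
\end{table}

\begin{theorem}[The classification]\label{thm:main}
For every step set of cardinality three, the nature of $Q$ and of $W$ is as stated in Table~\ref{tab}.
\end{theorem}

We prove this row by row. By (F1), algebraicity and holonomy pass from $Q$ to $W$, while transcendence and non-holonomy pass from $W$ to $Q$.

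\subsection{Singular step sets}\label{sec:sing}

\begin{proposition}
If $\Y$ is singular, then $Q$ is algebraic.
\end{proposition}

\begin{proof}
If $\Y$ lies in $i+j\le0$, then $Q=1$. Up to reflection, the other cases are $i\ge0$, $i\ge j$ and $i\le0$. In the last case no step with $i=-1$ can ever be taken, and deleting these steps leads to the first case. In the first two cases the constraint $y\ge0$ implies $x\ge0$, so the classical half-plane decomposition applies (see~\cite{BaFl,Mishna}).

Let $A$, $B$ and $C$ be the sums of the weights $tx^iy^j$ of the steps with $j=1$, $j=-1$ and $j=0$, respectively. Let $M$ count the walks that end at height $0$. Cutting these at their first return, and cutting a general walk at its last departure from each height, gives
\begin{equation}\label{eq:half}
M=1+CM+ABM^2,\qquad Q=\frac{M}{1-AM}.
\end{equation}
Both series are thus algebraic.
\end{proof}

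\subsection{A root shared by four classes}
Each of the sets \#7, \#8, \#9 and \#11 has one step of each abscissa $-1,0,1$. For all four, $K(x,1)=x-t(1+x+x^2)$, which vanishes at the power series
\[
X=\frac{2t}{1-t+\sqrt{(1+t)(1-3t)}}.
\]
Substituting $(X,1)$ into Eq.~\eqref{eq:fund} gives
\begin{equation}\label{eq:S1}
S(1)=X-R(X).
\end{equation}
Put $\rho=1/\sqrt8$. The function $X$ is holomorphic near the segment $[-\rho,0]$, and on this segment $|X|\le2|t|\le1/\sqrt2$.

\section{The two algebraic classes}

By Lemma~\ref{lem:fund}, it is enough to exhibit one power series solution of Eq.~\eqref{eq:fund}. Bostan and Kauers~\cite{BoKa} carry out a verification of this kind by computer. We do it by hand, with the invariants of Bernardi, Bousquet-M\'elou and Raschel~\cite{BBMR}. The idea of expressing invariance as divisibility by the kernel appears in~\cite{BM21}.

\subsection{A rational invariant}
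Let $J(u)=u^2-u/t-1/u$. Then
\begin{equation}\label{eq:J}
J(u)-J(v)=(u-v)\Bigl(u+v+\frac1{uv}-\frac1t\Bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:crit}
J(u)-J(p)=(u-p)^2\Bigl(1-\frac1{p^2u}\Bigr)\qquad\text{whenever}\quad 2p+\frac1{p^2}=\frac1t.
\end{equation}
Let $T=2t+O(t^4)$ be the power series defined by $T=t(2+T^3)$, so that $1/t=2/T+T^2$. The condition on $p$ factors as $(p-1/T)(2p^2-T^2p-T)=0$. We use the linear factor for class \#5 and the quadratic factor for class \#6. All identities below hold in the integral domain $\QQ[[x,y,t]][1/(xyt)]$.

\subsection{Kreweras' walks}\label{sec:krew}
For $\Y=\{\NE,\sS,\sW\}$ we have $-K/(txy)=\bar x+\bar y+xy-1/t$. Define $I$ and $P$ by
\[
I(x)=\Bigl(\bar x-\frac1T\Bigr)\sqrt{1-T^2x}=\bar x-\frac1{2t}+P(x).
\]
Expanding the square root shows that $P\in xt\,\QQ[[x,t]]$, because $1/T+T^2/2=1/(2t)$. Hence
\[
D=\frac{P(x)-P(y)}{t(x-y)}
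\]
is a power series, and $I(x)-I(y)=(\bar x-\bar y)(1-txyD)$.

By Eq.~\eqref{eq:crit}, $I(x)^2=J(\bar x)-J(1/T)$. So Eq.~\eqref{eq:J} gives $I(x)^2-I(y)^2=-(\bar x-\bar y)K/(txy)$. Dividing by $I(x)-I(y)$, we find
\[
I(x)+I(y)=-\frac{K}{txy(1-txyD)}=\bar x+\bar y+xy-\frac1t-\frac{KD}{1-txyD}.
\]
The left side is $\bar x+\bar y-1/t+P(x)+P(y)$. Therefore
\[
K\cdot\frac{D}{1-txyD}=xy-P(x)-P(y),
\]
and Lemma~\ref{lem:fund} identifies the second factor on the left as $Q$. We have recovered the formula of~\cite{BM05}.

\begin{theorem}
For step set \#5, the series $Q=(xy-P(x)-P(y))/K$ is algebraic.
\end{theorem}

\subsection{The reversed walks}\label{sec:rkrew}
For $\Y=\{\sN,\sE,\SW\}$ we have $K=xy-t(1+x^2y+xy^2)$. This is a unit of $\QQ[[x,y,t]]$ times $t-\tau$, where
\[
\tau=\frac{xy}{1+x^2y+xy^2}.
\]
Let $p_1,p_2$ be the roots of $2p^2-T^2p-T$, so that $p_1+p_2=T^2/2$ and $p_1p_2=-T/2$. Put
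\begin{align*}
U(x)&=(1-p_1^2x)(1-p_2^2x)=1-T(1+T^3/4)x+T^2x^2/4,\\
I(x)&=\frac{(x-p_1)(x-p_2)}{p_1p_2\,x}\sqrt{U(x)}=\Bigl(\bar x-\frac xt+T+T^2x\Bigr)\sqrt{U(x)}.
\end{align*}
By Eq.~\eqref{eq:crit}, $I(x)^2=(J(x)-J(p_1))(J(x)-J(p_2))$, which is a polynomial in $J(x)$ with coefficients in $\QQ[T,1/T]$. Since $\sqrt{U(x)}-1$ is divisible by $xt$, we may write
\[
I(x)=\bar x-\frac xt+x^2+2P(x)\qquad\text{with}\quad P\in\QQ[[x,t]].
\]

Now substitute $t=\tau$. This maps our ring into the integral domain $\QQ[[x,y]][1/(xy)]$, and it sends $1/t$ to $x+y+\bar x\bar y$. Eq.~\eqref{eq:J} becomes $J(x)=J(y)$, so $I(x)^2=I(y)^2$. We also get
\[
I(x)=2P(x)-xy+(\bar x-\bar y),\qquad I(y)=2P(y)-xy-(\bar x-\bar y).
\]
These two series have different polar parts, so they are not equal, and hence their sum is zero. In other words, $xy-P(x)-P(y)$ vanishes at $t=\tau$. It is therefore divisible in $\QQ[[x,y,t]]$ by $t-\tau$, and thus by $K$. By Lemma~\ref{lem:fund}, the quotient is $Q$.

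\begin{theorem}
For step set \#6, the series $Q=(xy-P(x)-P(y))/K$ is algebraic.
\end{theorem}

\section{A class where the two series differ}\label{sec:tandem}

Let $\Y=\{\sN,\SE,\sW\}$, so that $K=xy-t(xy^2+x^2+y)$. The kernel vanishes at the three pairs $(X,1)$, $(X,X)$ and $(1,X)$, which gives
\[
R(X)+S(1)=X,\qquad R(X)+S(X)=X^2,\qquad R(1)+S(X)=X.
\]
Hence $R(1)+S(1)=2X-X^2$. By Eq.~\eqref{eq:W}, $(1-3t)W=(1-X)^2=X/t-3X$. So $W=X/t$ is the generating function of the Motzkin numbers, as Regev~\cite{Regev} found.

For $Q$ we use the classical reflection argument (see~\cite{GeZe}). Let $n_1,n_2,n_3$ be the numbers of steps $\sN,\SE,\sW$ in a walk. The endpoint is $(n_2-n_3,n_1-n_2)$, and the constraint is that $n_1\ge n_2\ge n_3$ for every prefix. Put
\[
V(u,v,w)=(u-v)(u-w)(v-w),\qquad G=\frac{V}{1-u-v-w}.
\]
The series $G$ is alternating, so it has no monomial with two equal exponents. Moreover $G=V+(u+v+w)G$, and the only term of $V$ with decreasing exponents is $u^2v$. Thus, for $n_1\ge n_2\ge n_3\geq0$, the coefficients $[u^{n_1+2}v^{n_2+1}w^{n_3}]G$ satisfy the same recurrence as the numbers of walks, and are equal to them. It follows that $Q$ is the Hadamard product in $u,v,w$ of the rational series
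\[
G\qquad\text{and}\qquad\frac{u^2v}{(1-uyt)(1-uvxt^2)(1-uvwt^3)},
\]
evaluated at $u=v=w=1$. It is holonomic by (F1) and (F2).

Writing $V$ as a Vandermonde determinant, we obtain
\[
[u^{l_1}v^{l_2}w^{l_3}]G=\frac{(l_1+l_2+l_3-3)!}{l_1!\,l_2!\,l_3!}\,V(l_1,l_2,l_3).
\]
In particular,
\[
Q(0,0)=\sum_{m\ge0}\frac{2\,(3m)!}{m!\,(m+1)!\,(m+2)!}\,t^{3m}.
\]
By Stirling's formula these coefficients are $\asymp27^m/m^4$. So the third derivative of $Q(0,0)$ is $\asymp\log(1/(1-27t^3))$ as $t\to1/3$, and (F3) and (F1) apply.

\begin{theorem}
For step set \#7, $W$ is algebraic, and $Q$ is holonomic and transcendental.
\end{theorem}

\section{Two holonomic classes}\label{sec:hol}

\subsection{A product formula}
A \emph{ballot path} is a path with steps $\pm1$ that starts at $0$ and stays nonnegative. For $0\le j\le n$ with $j\equiv n \pmod 2$, the number of ballot paths of length $n$ ending at $j$ is
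\[
b(n,j)=\binom n{(n+j)/2}-\binom n{(n+j)/2+1}=\frac{j+1}{n+1}\binom{n+1}{(n-j)/2},
\]
and $b(n,j)=0$ otherwise.

For the sets \#8 and \#9, the ordinate of a walk is a ballot path. The abscissa changes exactly at the down steps (\#8) or exactly at the up steps (\#9), and these changes form a second ballot path, which may be chosen freely. (Decompositions of this kind occur in~\cite{BoPe,BBKM}.) Hence
\begin{equation}\label{eq:prod}
q(i,j;n)=b(n,j)\,b\Bigl(\frac{n\mp j}2,i\Bigr),
\end{equation}
with the upper sign for \#8. So $Q$ is the Hadamard product in $u$ of
\[
\sum_{n,j}b(n,j)y^ju^{(n\mp j)/2}t^n\qquad\text{and}\qquad\sum_{k,i}b(k,i)x^iu^k,
\]
evaluated at $u=1$. Both factors are algebraic, being instances of Eq.~\eqref{eq:half} with $C=0$. Thus $Q$ is holonomic, by (F1) and (F2).

\subsection{Transcendence}
In both classes,
\[
Q(x,0)=\sum_{k,i}b(2k,0)\,b(k,i)\,x^it^{2k},
\]
and $R(x)$ is $t(1+x^2)Q(x,0)$ for \#8 and $txQ(x,0)$ for \#9. Eqs.~\eqref{eq:W} and~\eqref{eq:S1} give
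\begin{equation}\label{eq:W89}
(1-3t)W=1-X+R(X)-R(1).
\end{equation}
We compare the last two terms as $t$ decreases to $-\rho$.

Stirling's formula gives $b(n,j)=O\bigl((j+1)2^n(n+1)^{-3/2}\bigr)$, uniformly in $j$. So the coefficient of $x^it^{2k}$ in $Q(x,0)$ is $O\bigl((i+1)8^k(k+1)^{-3}\bigr)$. Therefore $R$ is holomorphic for $|x|<1$, $|t|<\rho$, and its first partial derivatives are bounded there when $|x|\le1/\sqrt2$. It follows that $1-X+R(X)$ is analytic on $(-\rho,0]$, with bounded derivative.

On the other hand, $b(2k,0)\asymp4^kk^{-3/2}$ and $\sum_ib(k,i)=\binom k{\lfloor k/2\rfloor}\asymp2^kk^{-1/2}$. So the coefficient of $t^{2k+1}$ in the odd series $R(1)$ is $\asymp8^k/k^2$, and the $t$-derivative of $R(1)$ is $\asymp\log(1/(1-8t^2))$ as $t\to-\rho$.

Thus Eq.~\eqref{eq:W89} continues $(1-3t)W$ along $(-\rho,0]$, and its derivative grows logarithmically at $-\rho$. By (F3), $W$ is transcendental.

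\begin{theorem}
For step sets \#8 and \#9, both $Q$ and $W$ are holonomic and transcendental.
\end{theorem}

\section{The non-holonomic classes}\label{sec:nonhol}

\begin{theorem}\label{thm:nonhol}
For step sets \#10 and \#11, neither $Q$ nor $W$ is holonomic.
\end{theorem}

We start from the iterated kernel method of~\cite{BoPe,JPR,MiRe}. From~\cite{MiRe} we also borrow the linear recurrence for the reciprocals of the iterates, and the observation that two adjacent terms of the sum reinforce each other at a pole.

\subsection{One sequence for both step sets}
In both classes $R(x)=tx^2Q(x,0)$, and the kernels are
\[
K_{10}=xy-t(x^2+y^2+x^2y^2),\qquad K_{11}=xy-t(x^2+y^2+xy^2).
\]
They are linked by the identity
\begin{equation}\label{eq:cover}
K_{11}(x^2,xy)=x^2K_{10}(x,y).
\end{equation}
Introduce a variable $z$, and put $s=2z+1/z$ and $t=1/s$. Define Laurent polynomials $a_n(z)$, for $n\in\Z$, by
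\begin{equation}\label{eq:rec}
a_{-1}=2z,\qquad a_0=1,\qquad a_1=1/z,\qquad a_{n+1}+a_{n-1}=s\,a_n.
\end{equation}
The recurrence shows that $a_n^2-a_{n-1}a_{n+1}$ and $a_{n+1}^2-a_na_{n+2}$ both equal $a_n^2+a_{n+1}^2-sa_na_{n+1}$. This quantity is therefore independent of $n$, and $n=0$ gives
\begin{equation}\label{eq:markov}
a_n^2+a_{n+1}^2-sa_na_{n+1}=-1.
\end{equation}
With $Y_n=1/a_n$, this says that $K_{10}(Y_n,Y_{n+1})=0$. By Eq.~\eqref{eq:cover} and the symmetry of $K_{10}$, the kernel $K_{11}$ vanishes at $(Y_n^2,Y_nY_{n+1})$ and at $(Y_{n+1}^2,Y_nY_{n+1})$.

Let $0<|z|<1/4$. Then $|s|>3$, and induction gives $|a_{n+1}|\ge2|a_n|$, so that $|Y_n|\le2^{-n}$, for $n\ge0$. Since $Q$ converges for $|x|,|y|\le1$ and $|t|<1/3$, we may substitute these pairs into Eq.~\eqref{eq:fund}. For \#10 we have $S=R$ by symmetry, and for \#11 we subtract the two resulting equations. This gives, respectively,
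\[
R(Y_n)+R(Y_{n+1})=Y_nY_{n+1},\qquad
R(Y_n^2)-R(Y_{n+1}^2)=Y_nY_{n+1}(Y_n^2-Y_{n+1}^2).
\]
As $Y_0=1$ and $R(Y_n)\to0$, telescoping yields $R(1)=F(z)$, where
\begin{equation}\label{eq:F}
F=\sum_{n\ge0}(-1)^nY_nY_{n+1}\quad(\#10),\qquad
F=\sum_{n\ge0}Y_nY_{n+1}(Y_n^2-Y_{n+1}^2)\quad(\#11).
\end{equation}

\subsection{The poles}
Let $\Omega$ be the set of $z\ne0$ for which $s\notin[-2,2]$. The number $s$ is real only if $z$ is real, when $|s|\ge\sqrt8$, or if $|z|=1/\sqrt2$, when $s=4\operatorname{Re}z$. So $\Omega$ is the punctured plane with two disjoint closed arcs of that circle removed. It is open and connected, and contains every nonzero real number.

\begin{lemma}\label{lem:poles}
Let $F$ be either of the sums in Eq.~\eqref{eq:F}.
\begin{enumerate}
\item $F$ is meromorphic on $\Omega$, and its poles are among the zeros of the $a_n$ with $n\ge0$.
\item A point of $\Omega$ is a zero of at most one $a_n$, $n\in\Z$.
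\item For each $n\ge2$, $a_n$ has a zero $z_n\in\Omega$, and $z_n$ is a pole of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Omega$ we can write $s=\lambda+1/\lambda$, with $\lambda$ holomorphic and $|\lambda|>1$. Then $a_n=\alpha\lambda^n+\beta\lambda^{-n}$, where $\alpha$ and $\beta$ are holomorphic. They never vanish, because
\[
\alpha\beta(\lambda-1/\lambda)^2=a_{-1}a_1-a_0^2=1.
\]
So $|a_n|$ grows geometrically as $n\to+\infty$, uniformly on compact sets, which proves~(1). Also, $a_n=0$ means $\lambda^{2n}=-\beta/\alpha$, which proves~(2).

For $n\ge2$, induction gives $a_n=z^{-n}+\dots+2^{n-2}z^{n-2}$. This is not a monomial, so it has a complex zero $z_n\ne0$. At this point, Eqs.~\eqref{eq:rec} and~\eqref{eq:markov} give $a_{n+1}=-a_{n-1}=\pm\sqrt{-1}$. If $s$ were real there, the recurrence would make every $a_k$ purely imaginary, contradicting $a_0=1$. Hence $z_n\in\Omega$.

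By~(2), only the two terms of $F$ that contain $Y_n$ can be singular at $z_n$. In the two classes their sum is, respectively,
\[
(-1)^nY_n(Y_{n+1}-Y_{n-1}),\qquad Y_n^3(Y_{n+1}-Y_{n-1})-Y_n(Y_{n+1}^3-Y_{n-1}^3).
\]
Since $Y_{n+1}-Y_{n-1}=2Y_{n+1}\ne0$ at $z_n$, both expressions have a pole there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonhol}]
By (F1) it suffices to treat $W$. Suppose that $W$ is holonomic. By Eq.~\eqref{eq:W}, some nonzero linear differential operator $L$ in $d/dt$, with coefficients in $\C[t]$, annihilates $R(1)+S(1)$. Through $t=z/(1+2z^2)$, we also regard $L$ as an operator in $d/dz$ with rational coefficients.

For \#10, we have $R(1)+S(1)=2F$ for small $z$, so $LF=0$ throughout $\Omega$. By Lemma~\ref{lem:poles}, the points $z_n$ are distinct poles of $F$. This contradicts~(F4).

For \#11, we first check that $S(1)$ is holomorphic in $t$ near the segment $[-\rho,0]$. A walk that ends on the $x$-axis has $k$ down steps and $k$ up steps for some $k$. Each up step is $\sN$ or $\NW$, and the final abscissa is the number of steps $\sN$. So $Q(x,0)$ is dominated coefficientwise by $\sum_k4^k(1+x)^kt^{2k}$, and $R(x)$ converges when $4(1+|x|)|t|^2<1$. On the segment, $x=X$ satisfies this inequality, so the claim follows from Eq.~\eqref{eq:S1}.

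For a function $f$ of $z$, write $f^*(z)=f(1/(2z))$. The involution $z\mapsto1/(2z)$ leaves $t$ unchanged, so it preserves $\Omega$ and commutes with $L$. By Eq.~\eqref{eq:rec}, $a_n^*=a_{-n}$.

As $z$ runs from $0$ to $-1/\sqrt2$, the value of $t$ runs from $0$ to $-\rho$. The identity $LF=-L\bigl(S(1)\bigr)$, valid for small $z$, therefore continues to a neighbourhood of $-1/\sqrt2$, which is a fixed point of the involution. There the right side is a function of $t$, so $(LF)^*=LF$. Hence $L(F-F^*)=0$ near this point, and so throughout $\Omega$.

The poles of $F^*$ are among the zeros of the $a_k$ with $k\le0$. By Lemma~\ref{lem:poles}(2), $F^*$ is regular at every $z_n$. Thus $F-F^*$ has infinitely many poles, again contradicting~(F4).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Larger step sets}

Mishna conjectured that, for a non-singular step set of any cardinality, $Q$ is holonomic exactly when a certain group attached to $\Y$ is finite. This has since been proved~\cite{BMM,BoKa,KuRa,MiRe,MeMi}. Our proof does not use the group, and we make no claim for larger step sets. Two questions seem natural. Can Gessel's walks be verified as directly as in Section~2? And does the argument of Lemma~\ref{lem:poles} adapt to the three remaining models of~\cite{MeMi}?

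\end{document}
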